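\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\too}{\longrightarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of Royden's theorem for moduli spaces of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_d$ be the moduli space of complex rational maps of degree $d$, taken up to conjugation. It is shown that
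Royden's rigidity theorem for moduli of curves has no analogue for $M_d$. For every even $d\geq 4$, the algebraic
automorphisms of $M_d$ include a group which acts $m$-transitively, for all $m$, on an open subset whose complement
has codimension at least two. These automorphisms lift to the moduli stack.

The group of biholomorphisms of $M_d$ is shown to be infinite dimensional for every $d\geq 4$. For odd $d\geq 5$, on
the other hand, the identity is the only algebraic automorphism preserving the underlying branched coverings.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Rat_d$ be the variety of complex rational maps $f:\PP^1\too\PP^1$ of degree $d\geq 2$. The group $\PGL_2$ acts
on it by conjugation, and the quotient
$$M_d\,=\,\Rat_d/\PGL_2$$
is the counterpart, in complex dynamics, of the moduli space of curves. A classical theorem of Royden \cite{Ro71}
says that the biholomorphisms of Teichm\"uller space come from mapping classes. It implies that the moduli orbifold
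of curves of genus at least three has no nontrivial automorphism. This leads to the question whether $M_d$, or at
least the stack $[\Rat_d/\PGL_2]$, is rigid in the same way.

Algebraic versions of Royden's theorem were obtained by Bruno and Mella \cite{BM13} and by Massarenti \cite{Ma14}
for the moduli spaces of stable pointed curves.

On the dynamical side, Milnor \cite{Mi93} proved that $M_2\cong\CC^2$, so this space has many automorphisms.
Silverman \cite{Si98} constructed $M_d$ as a geometric quotient; it is an irreducible affine variety of dimension
$2d-2$. Miasnikov, Stout and Williams \cite{MSW17} showed that, for $d\geq 3$, its singular points are exactly the
maps commuting with a nontrivial M\"obius transformation, in analogy with curves of large genus. The rationality
of $M_d$ was proved by Levy \cite{Le11}, equations for $M_3$ were found by West \cite{We14}, and the topology of
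$M_d$ was studied by Bergeron, Filom and Nariman \cite{BFN19}. We know of no earlier work deciding, for any
$d\geq 3$, whether $\Aut(M_d)$ is trivial.

Here the question is answered in the negative: holomorphically for all $d\geq 4$, and algebraically for all even
$d\geq 4$. An algebraic action of the additive group $\Ga$ on $\Rat_d$ which commutes with conjugation induces an
action on the stack $[\Rat_d/\PGL_2]$ and on $M_d$. Let
$$\Gamma_d\,\subset\,\Aut(M_d)$$
be the subgroup generated by all the actions obtained in this way.

\begin{theorem}[{Theorem \ref{thm:main}}]\label{thm:intro}
Let $d\geq 4$ be even. Then $\Gamma_d$ has an open orbit $\Omega\subset M_d$, whose complement has codimension at
least two, and it acts $m$-transitively on $\Omega$ for every $m\geq 1$.
\end{theorem}

Thus any $m$ distinct conjugacy classes in $\Omega$ can be carried, in order, to any other $m$ distinct classes in
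$\Omega$. In particular, no dynamical property which distinguishes two points of $\Omega$ can be read off from the
abstract variety or from the abstract stack.

The proof uses two kinds of automorphisms. Both depend on forgetting, for a moment, that the source and the target
of $f$ are the same line.

The first kind replaces $f$ by $b\circ f$, where the M\"obius transformation $b$ depends on $f$. Call an
automorphism of $M_d$ \emph{vertical} if it sends each class $[f]$ to a class of the form $[b\circ f]$.
Equivalently, it preserves the isomorphism class of $f$ as a branched covering. The existence of algebraic vertical
automorphisms is governed by the parity of $d$.

\begin{theorem}[{Theorem \ref{thm:vertical}}]
Let $d\geq 4$. The group of vertical biholomorphisms of $M_d$ is infinite dimensional. The group of vertical
algebraic automorphisms is infinite dimensional if $d$ is even, and it is trivial if $d$ is odd.
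\end{theorem}

The parity enters because a point of $\PP^1$ can be attached to a general $f$, algebraically and equivariantly,
only when $d$ is even. This is the phenomenon behind Silverman's results on fields of moduli and fields of
definition \cite{Si95}. The equivariant maps that we need are constructed in Section \ref{sec:covariants}, and
vertical automorphisms are treated in Section \ref{sec:vertical}.

The second kind changes the branched covering. The maps of degree $d$ which agree with $f$ to order $2d-1$ at a
given point form an affine line. When that point is itself a function of $f$, it moves as we travel along the line.
We bring it back by a post-composition, which can be chosen polynomially in the parameter of the line. This is
carried out in Section \ref{sec:euclid}.

In Section \ref{sec:main} we show that the two kinds of automorphisms have no nonconstant invariant in common.
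Theorem \ref{thm:intro} then follows from the results of Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg
\cite{AFKKZ13} on groups generated by additive actions. We do not determine whether $\Aut(M_d)$ is trivial for odd
$d$; see Remark \ref{rmk:open}.

\section{Covariants of a rational map}\label{sec:covariants}

Let $S_n$ be the space of binary forms of degree $n$. We regard the elements of $V_n=S_n\oplus S_n$ as homogeneous
polynomial maps $\CC^2\too\CC^2$. The determinant of two vectors is denoted by $[x,y]$, and for $v\in\CC^2$ we
define $\ell_v\in S_1$ by $\ell_v(z)=[v,z]$.

The resultant $\Res$ is an irreducible homogeneous polynomial of degree $2n$ on $V_n$. Up to sign, $\Res(F)$ is the
determinant of the Sylvester map
\begin{equation}\label{eq:sylvester}
V_{n-1}\,\too\,S_{2n-1},\qquad R\,\longmapsto\,[R,F].
\end{equation}
It vanishes if and only if the two components of $F$ have a common linear factor. Put
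$$U\,=\,\{F\in V_d\,\mid\,\Res(F)=1\}.$$
This is a smooth affine variety of dimension $2d+1$, and it is irreducible because $\Res$ is homogeneous and is not
a proper power. We have $\Rat_d=U/\mu$, where $\mu$ is the group of $2d$-th roots of unity. The group
$$G\,=\,\SL_2\times\SL_2\times\mu$$
acts on $U$ by $(a,b,\lambda)\cdot F=\lambda\, bFa^{-1}$. We call $F\longmapsto bF$ \emph{post-composition} and
$F\longmapsto aFa^{-1}$ \emph{conjugation}. An action on $U$ which commutes with conjugation and with $\mu$ descends
to $\Rat_d$ and to $M_d$.

The Jacobian of $F\in V_n$ is $J(F)=[\partial_1F,\partial_2F]\in S_{2n-2}$. It satisfies
$J(bFa^{-1})=J(F)\circ a^{-1}$ for $a,b\in\SL_2$. For $F\in U$, its zeros form the critical divisor of the
corresponding rational map. The next lemma is well known (compare \cite{Go91}).

\begin{lemma}\label{lem:wronski}
For $n\geq 2$, the Jacobian induces a finite surjective morphism $\Gr(2,S_n)\too\PP(S_{2n-2})$.
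\end{lemma}

\begin{proof}
The form $J(F)$ is linear in the Pl\"ucker coordinates of the two components of $F$, and it is zero only if these
components are proportional. So we get a morphism which pulls back $\mathcal O(1)$ to an ample line bundle, and it is
therefore finite. Both varieties have dimension $2n-2$.
\end{proof}

Recall that a binary form of degree $n$ is stable if all its roots have multiplicity less than $n/2$
\cite[Proposition 4.1]{MFK94}. Let $\Rat_d^\circ\subset\Rat_d$ be the locus of maps whose critical divisor is stable
and is preserved by no nontrivial M\"obius transformation. Let $U^\circ\subset U$ be its inverse image.

\begin{lemma}\label{lem:free}
Let $d\geq 4$. Then $\Rat_d^\circ$ is open and dense in $\Rat_d$. For the action of $\PGL_2\times\PGL_2$ on
$\Rat_d$, each point of $\Rat_d^\circ$ has closed orbit and trivial stabilizer. If $d\geq 5$, the complement of
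$\Rat_d^\circ$ has codimension at least two.
\end{lemma}

\begin{proof}
Put $n=2d-2$. The stable forms with trivial stabilizer make up an open subset of $\PP(S_n)$. It is nonempty, since a
general set of $n\geq 5$ points has no projective symmetry.

We estimate its complement. The forms which are not stable have codimension $n/2-1$. A stable form has finite
stabilizer. The forms preserved by a given element of finite order greater than one make up a set of dimension at
most $n/2$ in $\PP(S_n)$, and such elements lie in countably many conjugacy classes, each of dimension two. Hence the
stable forms with a symmetry have dimension at most $n/2+2$. For $n\geq 8$ both loci have codimension at least two.

The map $\Rat_d\too\Gr(2,S_d)$ is a principal $\PGL_2$-bundle over a dense open subset. So the first and the last
statements follow from Lemma \ref{lem:wronski}.

If $bfa^{-1}=f$, then $a$ preserves the critical divisor of $f$, and $a$ determines $b$. Thus the stabilizer of $f$
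is finite when the critical divisor is stable, and it is trivial when $f\in\Rat_d^\circ$. For $f\in\Rat_d^\circ$,
choose a homogeneous invariant $I$ of binary forms which is nonzero on the critical divisor of $f$ and vanishes on
all forms that are not stable. The locus $I\circ J\neq 0$ in $\Rat_d$ is the nonvanishing locus of an invariant
regular function, namely a power of $I\circ J$ divided by a power of $\Res$. So it contains the closure of the orbit
of $f$. All orbits in this locus have dimension six, and hence the orbit of $f$ is closed.
\end{proof}

Identifying the center of $\SL_2$ with $\{\pm1\}$, the kernel of the action of $G$ on $U$ is
$$K\,=\,\{(a,b,\lambda)\,\mid\,a,b\in\{\pm 1\},\ \lambda\, b\,a^d=1\}.$$
For even $d$ it consists of the elements $(\pm1,\epsilon,\epsilon)$ with $\epsilon=\pm 1$.

\begin{lemma}\label{lem:extension}
Let $d\geq 4$, and let $E$ be a finite dimensional representation of $G$ on which $K$ acts trivially. Given
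$F_0\in U^\circ$ and $x\in E$, there is a $G$-equivariant morphism $U\too E$ sending $F_0$ to $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:free}, the orbit of $F_0$ is closed in $U$ and isomorphic to $G/K$. So $gF_0\longmapsto gx$ is an
equivariant morphism on a closed subvariety of $U$. It extends equivariantly to $U$ because $G$ is reductive.
\end{proof}

\begin{corollary}\label{cor:w}
Let $d\geq 4$ be even. There is a homogeneous polynomial map $w:V_d\too\CC^2$ such that
\begin{equation}\label{eq:w}
w(bFa^{-1})\,=\,b\,w(F)\qquad\text{for all } a,b\in\SL_2,
\end{equation}
and such that $Z=\{F\in U\mid w(F)=0\}$ has codimension at least two in $U$.
\end{corollary}

\begin{proof}
Let $(a,b,\lambda)$ act on $\CC^2$ as $\lambda b$. Since $d$ is even, $K$ acts trivially, and Lemma
\ref{lem:extension} gives a nonzero morphism $U\too\CC^2$ satisfying \eqref{eq:w}. Extend it to $V_d$ equivariantly,
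and take a nonzero homogeneous part. The greatest common divisor of its two components is invariant, because
$\SL_2\times\SL_2$ has no nontrivial character. Dividing by it, we obtain a homogeneous map $w$ which satisfies
\eqref{eq:w} and vanishes on a cone of codimension at least two in $V_d$. The multiplication map
$\CC^*\times U\too\{\Res\neq 0\}$ is finite and \'etale, so $Z$ has codimension at least two in $U$.
\end{proof}

\section{An additive action from Euclid's algorithm}\label{sec:euclid}

For $(F,v)\in U\times\CC^2$, let $R_{F,v}\in V_{d-1}$ be the unique solution of
$$[R_{F,v},F]\,=\,\ell_v^{2d-1}.$$
It is a regular function of $(F,v)$, since the map \eqref{eq:sylvester} has determinant $\pm1$. By uniqueness,
\begin{equation}\label{eq:R}
R_{bFa^{-1},\,av}\,=\,bR_{F,v}a^{-1},\qquad R_{\lambda F,\,cv}\,=\,\lambda^{-1}c^{2d-1}R_{F,v}
\end{equation}
for $a,b\in\SL_2$, $\lambda\in\mu$ and $c\in\CC$. Define
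$$\tau_t(F,v)\,=\,F+t\,\ell_vR_{F,v},\qquad t\in\CC.$$
We have $[\tau_t(F,v),F]=t\ell_v^{2d}$, so for $v\neq 0$ all these maps agree to order $2d-1$ at the point of $\PP^1$
given by $v$. This operation is classical: it varies the last constant term in a continued fraction expansion at
that point. Continued fractions have long been used as coordinates on spaces of rational functions; see for instance
\cite{FK86}.

\begin{lemma}\label{lem:tau}\mbox{}
\begin{enumerate}
\item The map $F'=\tau_t(F,v)$ lies in $U$, and $R_{F',v}=R_{F,v}$. Consequently
$\tau_s(F',v)=\tau_{s+t}(F,v)$.
\item For each $F\in U$, the vectors $\ell_vR_{F,v}$, with $v\in\CC^2$, span the tangent space $T_FU$.
\item Let $R\in V_{d-1}$ have nonzero resultant, and let $v\neq 0$. Then $R_{F,v}$ is a nonzero multiple of $R$ for
some $F\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $v\neq 0$. Since $[R_{F,v},F']=\ell_v^{2d-1}$, a zero $z\neq 0$ of $F'$ would satisfy
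$\ell_v(z)=0$. But then $F'(z)=F(z)\neq 0$. So $\Res(\tau_t(F,v))$ is a polynomial in $t$ without roots, and it is
therefore equal to $1$. The same identity now gives $R_{F',v}=R_{F,v}$.

By (1), the vectors in (2) are tangent to $U$. The linear map $Y\longmapsto[Y,F]$ sends them to the forms
$\ell_v^{2d}$, which span $S_{2d}$. As $\dim S_{2d}=\dim U$, statement (2) follows.

For (3), consider the linear map $V_d\too S_{2d-1}$ given by $Y\longmapsto[R,Y]$. Its kernel is $S_1\cdot R$, so it is
surjective. Choose $Y$ with $[R,Y]=\ell_v^{2d-1}$. After adding an element of the kernel we may assume that
$Y(v)\neq 0$, and then $\Res(Y)\neq 0$. Take $F$ to be a multiple of $Y$ lying in $U$.
\end{proof}

For the rest of this section, $d\geq 4$ is even. Fix $w$ as in Corollary \ref{cor:w}, and let $k$ be its degree. We
will use the lines $\tau_t(F,v)$ with $v=w(F)$. Up to post-composition, this is no restriction on a general pair
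$(F,v)$.

\begin{lemma}\label{lem:graph}
Every pair $(F',v)\in U\times\CC^2$ with $w(F')\neq 0$ and $v\neq 0$ is of the form $(bF,w(F))$, where $F\in U$ and
$b\in\SL_2$. In particular, a proper closed subset of $U\times\CC^2$ which is stable under the maps
$(F,v)\longmapsto(bF,v)$ cannot contain the graph of $w|_U$.
\end{lemma}

\begin{proof}
Choose $b$ with $bv=w(F')$, and put $F=b^{-1}F'$.
\end{proof}

For $F\in U$, define
$$u_F(t)\,=\,w\bigl(\tau_t(F,w(F))\bigr)\,\in\,\CC[t]^2.$$
Let $e$ be the largest degree of $u_F$ as $F$ ranges over $U$. Let $\rho(F)$ be the resultant of the two components
of $u_F$, homogenized to forms of degree $e$. This is a regular function on $U$.

\begin{lemma}\label{lem:rho}
We have $e\geq 1$, and $\rho$ is not identically zero.
\end{lemma}

\begin{proof}
By \eqref{eq:R} we have $\tau_t(bF,v)=b\,\tau_t(F,v)$. If $e=0$, then Lemma \ref{lem:graph} shows that
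$w(\tau_t(F,v))=w(F)$ for all $t$, $F$ and $v$. So $w$ is constant on $U$, by Lemma \ref{lem:tau}(2), and it is
zero on $U$ by \eqref{eq:w}. This contradicts Corollary \ref{cor:w}.

By Lemma \ref{lem:tau}(1), the formula $t\cdot(F,v)=(\tau_t(F,v),v)$ defines an action of $\Ga$ on $U\times\CC^2$.
Since $Z$ has codimension at least two, the closure of $\Ga\cdot(Z\times\CC^2)$ is a proper closed subset. It is
stable under post-composition, so it does not contain the graph of $w|_U$. Hence, for general $F$, the vector
$u_F(t)$ is nonzero for every $t\in\CC$. For general $F$ it also has degree exactly $e$. These two conditions
together say that $\rho(F)\neq 0$.
\end{proof}

Let $U_\rho\subset U$ be the locus where $\rho\neq 0$. For $F\in U_\rho$, the Sylvester map in degree $e$ shows that
there is a unique $u_F^*\in\CC[t]^2$ of degree less than $e$ with $[u_F,u_F^*]=1$. Its coefficients are regular
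functions on $U_\rho$. Let
$$B_F(t)\,\in\,\SL_2(\CC[t])$$
be the matrix with columns $u_F(t)$ and $u_F^*(t)$, and define
\begin{equation}\label{eq:Phi}
\Phi_t(F)\,=\,B_F(0)\,B_F(t)^{-1}\,\tau_t(F,w(F)).
\end{equation}

\begin{lemma}\label{lem:Phi}
Formula \eqref{eq:Phi} defines an algebraic action of $\Ga$ on $U_\rho$ which preserves $w$ and $\rho$. The function
$\rho^{2d}$ is invariant under conjugation and under $\mu$. Moreover,
$$\Phi_t(aFa^{-1})\,=\,a\,\Phi_t(F)\,a^{-1},\qquad \Phi_t(\lambda F)\,=\,\lambda\,\Phi_{\lambda^{-2}t}(F)$$
for $a\in\SL_2$ and $\lambda\in\mu$.
\end{lemma}

\begin{proof}
Clearly $\Phi_0$ is the identity. Fix $F\in U_\rho$ and $t\in\CC$, and put
$$v=w(F),\qquad b=B_F(0)B_F(t)^{-1},\qquad F'=\Phi_t(F)=b\,\tau_t(F,v).$$
Then $w(F')=b\,u_F(t)=u_F(0)=v$. By Lemma \ref{lem:tau}(1), it follows that
$$\tau_s(F',w(F'))\,=\,b\,\tau_{s+t}(F,v),\qquad u_{F'}(s)\,=\,b\,u_F(s+t).$$
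The resultant is unchanged by $b$ and by a translation of the variable, so $\rho(F')=\rho(F)$. The uniqueness of
$u_{F'}^*$ gives $B_{F'}(s)=b\,B_F(s+t)$. Therefore
$$\Phi_s(F')\,=\,b\,B_F(t)\,B_F(s+t)^{-1}\,\tau_{s+t}(F,v)\,=\,\Phi_{s+t}(F).$$

Replace $F$ by $aFa^{-1}$. By \eqref{eq:w} and \eqref{eq:R}, this replaces $v$ by $av$, the map $\tau_t(F,v)$ by its
conjugate, $u_F$ by $au_F$, and $B_F$ by $aB_F$. So $\rho$ is unchanged, and $\Phi_t(F)$ is replaced by its
conjugate.

Finally, take $\lambda\in\mu$. We have $w(\lambda F)=\lambda^kv$. Since $\lambda^{2d}=1$, formula \eqref{eq:R} gives
$$\tau_t(\lambda F,\lambda^kv)\,=\,\lambda\,\tau_{\lambda^{-2}t}(F,v),\qquad
u_{\lambda F}(t)\,=\,\lambda^ku_F(\lambda^{-2}t).$$
Hence $\rho(\lambda F)$ is $\rho(F)$ times a power of $\lambda$, and
$$B_{\lambda F}(t)\,=\,B_F(\lambda^{-2}t)\begin{pmatrix}\lambda^k&0\\0&\lambda^{-k}\end{pmatrix}.$$
The diagonal factor cancels in \eqref{eq:Phi}, which proves the last formula.
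\end{proof}

The action $\Phi$ does not yet descend to $\Rat_d$, because of the factor $\lambda^{-2}$. We correct this by
rescaling the time.

\begin{lemma}\label{lem:weight}
There is a nonzero regular function $\varphi$ on $U$ which is invariant under conjugation, is invariant under $\Phi$
on $U_\rho$, and satisfies $\varphi(\lambda F)=\lambda^2\varphi(F)$ for all $\lambda\in\mu$.
\end{lemma}

\begin{proof}
For $g\in S_{2d-4}$, let $C_1(g)=g$, let $C_2(g)$ be the Hessian of $g$, and let $C_3(g)$ be the Jacobian determinant
of $g$ and $C_2(g)$. The covariant $C_i$ has degree $i$ in the coefficients of $g$, and its value is a form of degree
$i(2d-4)-o_i$, where $(o_1,o_2,o_3)=(0,4,6)$. All three are nonzero on $z_1^{2d-4}+z_2^{2d-4}$, since $d\geq 4$.
Define
$$c_i(F,v)\,=\,C_i\bigl(J(R_{F,v})\bigr)(v),\qquad \varphi_i(F)\,=\,c_i(F,w(F)).$$
By Lemma \ref{lem:tau}(3) and Lemma \ref{lem:wronski}, the function $c_i$ is not identically zero. By \eqref{eq:R}
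and Lemma \ref{lem:tau}(1), it satisfies
$$c_i(bFa^{-1},av)\,=\,c_i(F,v)\,=\,c_i(\tau_t(F,v),v).$$
So $\varphi_i$ is nonzero, by Lemma \ref{lem:graph}, and it is invariant under conjugation. It is invariant under
$\Phi$ because $\Phi$ preserves $w$.

When $F$ is multiplied by $\lambda\in\mu$, the vector $v=w(F)$ is multiplied by $\lambda^k$, and $J(R_{F,v})$ is
multiplied by $\lambda^{-2k-2}$. Thus $\varphi_i(\lambda F)=\lambda^{m_i}\varphi_i(F)$, where
$$m_i\,=\,-i(6k+2)-k\,o_i.$$
Since $3m_3-3m_2-4m_1=2$, the function $\varphi=\varphi_1^{2d-4}\varphi_2^{2d-3}\varphi_3^{3}$ has the required
properties.
\end{proof}

It remains to extend the action across $\rho=0$. This is the usual passage from a cylinder to an additive action
(see \cite{KPZ11}).

\begin{proposition}\label{prop:Psi}
Let $d\geq 4$ be even. There are an algebraic action $\Psi$ of $\Ga$ on $U$, commuting with conjugation and with
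$\mu$, and a nonzero regular function $\gamma$ on $U$, such that $\Psi_t(F)$ is a post-composition of
$\tau_{t\gamma(F)}(F,w(F))$ whenever $\gamma(F)\neq 0$.
\end{proposition}

\begin{proof}
Put $\gamma=\varphi\,\rho^{2dN}$, with $N\geq 1$, and define $\Psi_t(F)=\Phi_{t\gamma(F)}(F)$ on $U_\rho$. By Lemmas
\ref{lem:Phi} and \ref{lem:weight}, this is an action which commutes with conjugation and with $\mu$.

The difference $\Phi_t(F)-F$ is a polynomial in $t$ without constant term, and the coordinates of its coefficients
lie in $\mathcal O(U)[\rho^{-1}]$. So, for $N$ large, $\Psi$ extends to a morphism $\Ga\times U\too V_d$. Since
$U_\rho$ is dense in $U$, the extension takes values in $U$, is an action, and commutes with conjugation and with
$\mu$.
\end{proof}

\section{Vertical automorphisms and the parity of the degree}\label{sec:vertical}

Let $(a,b,\lambda)\in G$ act on $\mathfrak{sl}_2$ as conjugation by $b$, and let $\xi:U\too\mathfrak{sl}_2$ be a
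$G$-equivariant morphism. Define
\begin{equation}\label{eq:exp}
\Theta^\xi_t(F)\,=\,\exp\bigl(t\,\xi(F)\bigr)\,F.
\end{equation}
Equivariance gives $\xi(\Theta^\xi_t(F))=\xi(F)$. Hence $\Theta^\xi$ is a holomorphic action of $\CC$ on $U$, and it
commutes with conjugation and with $\mu$. It descends to an action on $M_d$ by vertical biholomorphisms. If $\xi$
takes nilpotent values, it is an algebraic action of $\Ga$.

\begin{lemma}\label{lem:nilpotent}
Let $d\geq 4$ be even, and let $F_0\in U^\circ$. Every nilpotent element of $\mathfrak{sl}_2$ is equal to $\xi(F_0)$
for some equivariant morphism $\xi:U\too\mathfrak{sl}_2$ with nilpotent values.
\end{lemma}

\begin{proof}
The nilpotent elements are the endomorphisms $z\longmapsto[x,z]\,x$ with $x\in\CC^2$. Let $(a,b,\lambda)$ act on
$\CC^2$ as $\lambda b$, and on $\CC$ as $\lambda^{-2}$. Lemma \ref{lem:extension} gives equivariant morphisms
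$w':U\too\CC^2$ and $\psi:U\too\CC$ with $w'(F_0)=x$ and $\psi(F_0)=1$. Take
$$\xi(F)(z)\,=\,\psi(F)\,[w'(F),z]\,w'(F).\qedhere$$
\end{proof}

For odd $d$ there are no such maps with nilpotent values, other than zero, by the next lemma. It says that a certain
algebra of covariants has no zero divisors. Anisotropy of this kind was used by Totaro \cite{To07}, in a different
way, to restrict the automorphisms of affine quadrics.

\begin{lemma}\label{lem:anisotropic}
Let $E$ be a finite dimensional representation of $\SL_2$ on which $-1$ acts trivially. Let $y$ be a nonzero
polynomial map from $E$ to $2\times 2$ matrices, such that $y(ax)=a\,y(x)\,a^{-1}$ for all $a\in\SL_2$. Then $\det y$
is not identically zero.
\end{lemma}

\begin{proof}
Otherwise the image of $y$, over the field $\CC(E)$, is a line. This line is generated by a vector $u$ with coprime
polynomial entries, which is unique up to a constant. Therefore $u(ax)=\chi(a)\,a\,u(x)$ for a character $\chi$ of
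$\SL_2$, and $\chi$ must be trivial. Taking $a=-1$ gives $u=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:odd}
Let $d\geq 3$ be odd, and let $\beta:\Rat_d\too\PGL_2$ be a morphism such that
$\beta(afa^{-1})=a\,\beta(f)\,a^{-1}$ for all $a\in\PGL_2$. Then $\beta(f)=1$ for all $f$.
\end{proposition}

\begin{proof}
Represent $\beta$ by a matrix $y$ whose entries are homogeneous polynomials on $V_d$, of the same degree and without
common factor. Since $\beta$ is a morphism, $y(F)$ is invertible whenever $\Res(F)\neq 0$. So
$$\det y\,=\,c\,\Res^j$$
for some $c\in\CC^*$ and $j\geq 0$, and $y$ has degree $dj$. The matrix $y$ is unique up to a constant and $\SL_2$
has no nontrivial character, so $y(aFa^{-1})=a\,y(F)\,a^{-1}$.

We claim that $y$ vanishes to order at least $j$ at every point $qR$ with $q\in S_2$ and $R\in V_{d-2}$. Let $\SL_2$
act on
$$E\,=\,S_2\oplus V_{d-2}\oplus V_d$$
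by substitution on the first summand and by conjugation on the other two. As $d$ is odd, $-1$ acts trivially. For
$(q,R,Y)\in E$, write
$$y(qR+\varepsilon Y)\,=\,\varepsilon^m\,y_m(q,R,Y)+O(\varepsilon^{m+1}),$$
where $y_m$ is not identically zero. The map $y_m$ is equivariant, so $\det y_m\neq 0$ by Lemma
\ref{lem:anisotropic}. Thus $\det y(qR+\varepsilon Y)$ has order exactly $2m$ in $\varepsilon$. On the other hand,
the image of the Sylvester map of $qR$ lies in $q\cdot S_{2d-3}$, so this map has corank at least two. Hence
$\Res(qR+\varepsilon Y)$ is divisible by $\varepsilon^2$. It follows that $m\geq j$, which is the claim.

Suppose that $j\geq 1$. Take a linear form $\ell$, and a general line $R_s=R_0+sR_1$ in $V_{d-1}$. The resultant on
$V_{d-1}$ is irreducible of degree $2d-2$, so $\Res(R_s)$ has $2d-2$ distinct roots. At each of them, $\ell R_s$ is
of the form $qR$. By the claim, each entry of $y(\ell R_s)$ vanishes to order at least $j$ at these $2d-2$ values of
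$s$. Its degree in $s$ is at most $dj<(2d-2)j$, so $y(\ell R_s)=0$ for all $s$.

Every point of the hypersurface $\Res=0$ in $V_d$ is of the form $\ell R$ with $R\in V_{d-1}$. So $y$ vanishes on
this hypersurface, which is impossible because its entries have no common factor. Therefore $j=0$. Then $y$ is a
constant matrix commuting with $\SL_2$, that is, a scalar.
\end{proof}

\begin{theorem}\label{thm:vertical}
Let $d\geq 4$.
\begin{enumerate}
\item There is an infinite dimensional vector space of commuting complete vector fields on $M_d$ whose flows consist
of vertical biholomorphisms.
\item If $d$ is even, this space can be chosen so that all the flows are algebraic actions of $\Ga$.
\item If $d$ is odd, the identity is the only vertical algebraic automorphism of $M_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:free} and Luna's slice theorem \cite{Lu73}, there is a principal $\PGL_2\times\PGL_2$-bundle
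$\Rat_d^\circ\too H$, where $H$ is an open subset of the affine quotient of $\Rat_d$ by this group. The image
$M_d^\circ$ of $\Rat_d^\circ$ in $M_d$ is the quotient of this bundle by the diagonal subgroup. Hence the morphism
\begin{equation}\label{eq:bundle}
\Rat_d^\circ\times\PGL_2\,\too\,\Rat_d^\circ\times_HM_d^\circ,\qquad (f,b)\,\longmapsto\,(f,[b\circ f]),
\end{equation}
is an isomorphism, as one sees in a local trivialization.

By Lemma \ref{lem:extension}, there is a nonzero equivariant morphism $\xi:U\too\mathfrak{sl}_2$. If $d$ is even, we
take it with nilpotent values, using Lemma \ref{lem:nilpotent}. The space $\mathcal O(U)^G$ is infinite dimensional,
because $\dim H=2d-5>0$. For $\chi\in\mathcal O(U)^G$, the actions $\Theta^{\chi\xi}$ in \eqref{eq:exp} commute with
one another, since they all preserve $\xi$ and every element of $\mathcal O(U)^G$. By \eqref{eq:bundle}, the vector
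field that $\Theta^{\chi\xi}$ induces on $M_d$ is nonzero when $\chi\neq 0$. This proves (1) and (2).

Now let $d$ be odd, so that $d\geq 5$, and let $\sigma$ be a vertical algebraic automorphism of $M_d$. By
\eqref{eq:bundle}, there is a unique morphism $\beta:\Rat_d^\circ\too\PGL_2$ such that
$\sigma([f])=[\beta(f)\circ f]$. Uniqueness implies that $\beta(afa^{-1})=a\,\beta(f)\,a^{-1}$. The variety $\PGL_2$
is affine, and the complement of $\Rat_d^\circ$ in the smooth variety $\Rat_d$ has codimension at least two. So
$\beta$ extends to $\Rat_d$. Proposition \ref{prop:odd} gives $\beta=1$, and therefore $\sigma$ is the identity.
\end{proof}

\section{Proof of the transitivity theorem}\label{sec:main}

Algebraic actions of $\Ga$ on an affine variety $X$ correspond to locally nilpotent derivations of $\mathcal O(X)$.
Let $\mathcal N$ be a set of such derivations, and let $\Gamma\subset\Aut(X)$ be the group generated by the
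corresponding actions. The set $\mathcal N$ is called \emph{saturated} if it is stable under conjugation by $\Gamma$,
and if $\chi\partial\in\mathcal N$ whenever $\partial\in\mathcal N$ and $\chi\in\ker\partial$. We need the following
result.

\begin{theorem}[{\cite[Corollary 1.14 and Theorem 2.2]{AFKKZ13}}]\label{thm:AFKKZ}
Let $X$ be an irreducible complex affine variety of dimension at least two, and let $\Gamma$ be generated by a
saturated set of locally nilpotent derivations. If every $\Gamma$-invariant rational function on $X$ is constant,
then $\Gamma$ has an open orbit, and it acts $m$-transitively on this orbit for every $m\geq 1$.
\end{theorem}

\begin{lemma}\label{lem:invariants}
Let $d\geq 4$ be even. Every $\Gamma_d$-invariant rational function on $M_d$ is constant.
\end{lemma}

\begin{proof}
Let $\theta$ be the pullback to $U$ of such a function, and let $U'\subset U$ be its domain of definition. The
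actions \eqref{eq:exp} with $\xi$ nilpotent, and the action $\Psi$ of Proposition \ref{prop:Psi}, descend to
subgroups of $\Gamma_d$. So they preserve $\theta$.

Take $F\in U'\cap U^\circ$. By Lemma \ref{lem:nilpotent}, we have $d\theta_F(\nu F)=0$ for every nilpotent
$\nu\in\mathfrak{sl}_2$. The nilpotent elements span $\mathfrak{sl}_2$. Hence $\theta$ is invariant under
post-composition, and so is $U'$.

Consider the regular function
$$\eta\,:\,U'\times\CC^2\,\too\,\CC,\qquad \eta(F,v)\,=\,d\theta_F(\ell_vR_{F,v}).$$
By \eqref{eq:R}, it satisfies $\eta(bF,v)=\eta(F,v)$. Since $\theta$ is invariant under $\Psi$ and under
post-composition, Proposition \ref{prop:Psi} shows that it is constant along the line $\tau_t(F,w(F))$ for general
$F$. Thus $\eta(F,w(F))=0$ for all $F\in U'$, and Lemma \ref{lem:graph} implies that $\eta$ vanishes identically.
Now Lemma \ref{lem:tau}(2) gives $d\theta=0$.
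\end{proof}

\begin{theorem}\label{thm:main}
Let $d\geq 4$ be even. The group $\Gamma_d$ has an open orbit $\Omega\subset M_d$, on which it acts $m$-transitively
for every $m\geq 1$. The complement of $\Omega$ has codimension at least two.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the set of restrictions to $\mathcal O(M_d)$ of the locally nilpotent derivations of
$\mathcal O(\Rat_d)$ which commute with $\PGL_2$. By definition it generates $\Gamma_d$. It is stable under
conjugation by $\Gamma_d$, because the elements of $\Gamma_d$ lift to equivariant automorphisms of $\Rat_d$. If
$\partial$ is a locally nilpotent derivation of $\mathcal O(\Rat_d)$ commuting with $\PGL_2$, and
$\chi\in\mathcal O(M_d)$ satisfies $\partial\chi=0$, then $\chi\partial$ is again such a derivation. So $\mathcal N$
is saturated, and the first statement follows from Lemma \ref{lem:invariants} and Theorem \ref{thm:AFKKZ}.

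Suppose that $M_d\setminus\Omega$ has an irreducible component $\Delta$ of codimension one. As $\Ga$ is connected,
each of the actions generating $\Gamma_d$ preserves $\Delta$. The inverse image of $\Delta$ in $\Rat_d$ is a
hypersurface, defined by a homogeneous polynomial $P$ on $V_d$ which is invariant under conjugation by $\SL_2$. Then
$$P^{2d}/\Res^{\deg P}$$
is a regular function on $M_d$ whose zero locus is $\Delta$. On a $\Ga$-orbit not contained in $\Delta$, it restricts
to a polynomial without roots, and so it is constant there. It is therefore a nonconstant $\Gamma_d$-invariant
function, contradicting Lemma \ref{lem:invariants}.
\end{proof}

\begin{corollary}
Let $d\geq 4$ be even. Every finite subset of $\Omega$ lies on a closed curve in $M_d$ which is isomorphic to the
affine line.
\end{corollary}

\begin{proof}
One of the actions generating $\Gamma_d$ has a nontrivial orbit in $\Omega$. This orbit is isomorphic to the affine
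line, and it is closed, being an orbit of a unipotent group on an affine variety. By Theorem \ref{thm:main}, any $m$
of its points can be carried to $m$ given points of $\Omega$.
\end{proof}

\begin{remark}\label{rmk:open}
For odd $d$, the element $(-1,-1)$ of $\SL_2\times\SL_2$ acts trivially on $V_d$, so no nonzero map satisfies
\eqref{eq:w}, and the construction in Section \ref{sec:euclid} is not available. We do not know whether $M_d$ then
has a nontrivial algebraic automorphism. For odd $d\geq 5$, Theorem \ref{thm:vertical} shows that such an
automorphism would have to change the underlying branched coverings. Theorem \ref{thm:vertical} does not cover $d=3$,
where $\Rat_d^\circ$ is empty.

For even $d\geq 4$, the orbit $\Omega$ is contained in the smooth locus of $M_d$. We have not decided whether the two
coincide.
\end{remark}

\begin{thebibliography}{AFKKZ13}

\bibitem[AFKKZ13]{AFKKZ13} I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch and M. Zaidenberg, Flexible
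varieties and automorphism groups, \emph{Duke Math. J.} \textbf{162} (2013), 767--823.

\bibitem[BFN19]{BFN19} M. Bergeron, K. Filom and S. Nariman, Topological aspects of the dynamical moduli space of
rational maps, arXiv:1908.10792.

\bibitem[BM13]{BM13} A. Bruno and M. Mella, The automorphism group of $\overline{M}_{0,n}$, \emph{J. Eur. Math.
Soc.} \textbf{15} (2013), 949--968.

\bibitem[FK86]{FK86} P. A. Fuhrmann and P. S. Krishnaprasad, Towards a cell decomposition for rational functions,
\emph{IMA J. Math. Control Inform.} \textbf{3} (1986), 137--150.

\bibitem[Go91]{Go91} L. R. Goldberg, Catalan numbers and branched coverings by the Riemann sphere, \emph{Adv. Math.}
\textbf{85} (1991), 129--144.

\bibitem[KPZ11]{KPZ11} T. Kishimoto, Yu. Prokhorov and M. Zaidenberg, Group actions on affine cones, in \emph{Affine
algebraic geometry}, CRM Proc. Lecture Notes 54, Amer. Math. Soc., 2011, 123--163.

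\bibitem[Le11]{Le11} A. Levy, The space of morphisms on projective space, \emph{Acta Arith.} \textbf{146} (2011),
13--31.

\bibitem[Lu73]{Lu73} D. Luna, Slices \'etales, \emph{Bull. Soc. Math. France, M\'emoire} \textbf{33} (1973),
81--105.

\bibitem[Ma14]{Ma14} A. Massarenti, The automorphism group of $\overline{M}_{g,n}$, \emph{J. London Math. Soc.}
\textbf{89} (2014), 131--150.

\bibitem[MSW17]{MSW17} N. Miasnikov, B. Stout and P. Williams, Automorphism loci for the moduli space of rational
maps, \emph{Acta Arith.} \textbf{180} (2017), 267--296.

\bibitem[Mi93]{Mi93} J. Milnor, Geometry and dynamics of quadratic rational maps, \emph{Experiment. Math.}
\textbf{2} (1993), 37--83.

\bibitem[MFK94]{MFK94} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition,
Springer, 1994.

\bibitem[Ro71]{Ro71} H. L. Royden, Automorphisms and isometries of Teichm\"uller space, in \emph{Advances in the
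theory of Riemann surfaces}, Ann. of Math. Studies 66, Princeton Univ. Press, 1971, 369--383.

\bibitem[Si95]{Si95} J. H. Silverman, The field of definition for dynamical systems on $\PP^1$, \emph{Compositio
Math.} \textbf{98} (1995), 269--304.

\bibitem[Si98]{Si98} J. H. Silverman, The space of rational maps on $\PP^1$, \emph{Duke Math. J.} \textbf{94}
(1998), 41--77.

\bibitem[To07]{To07} B. Totaro, The automorphism group of an affine quadric, \emph{Math. Proc. Cambridge Philos.
Soc.} \textbf{143} (2007), 1--8.

\bibitem[We14]{We14} L. W. West, The moduli space of cubic rational maps, arXiv:1408.3247.

\end{thebibliography}

\end{document}
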